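# Exact Exponents of the Correlated Singlet-Pair State of the One-Dimensional t-J Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lee inferred the relation $K_\rho=1/(2\nu)$ for their correlated singlet-pair wave function from Monte Carlo data. We show that this wave function is exactly a superposition of non-overlapping singlets, and we prove the relation for every $\nu>0$ at almost every density, from both pairing and charge fluctuations. At densities such as $1/6$ the correlation of a local singlet-pair operator lies between two multiples of $r^{-2\nu}$. At low density this also holds for the usual nearest-neighbor operator. The spin correlation decays faster than any exponential.

---

Projected pair wave functions are among the main tools for studying the $t$-$J$ model of the cuprates. Their long-distance behavior is nearly always inferred from simulations of finite systems. One dimension is a natural place to ask whether such inferences can be proved, since field theory there makes precise predictions. In this paper we answer this question for a standard trial state of the spin-gap phase.

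The Hamiltonian, acting on states without double occupancy, is

$$H_{tJ}=-t\sum_{x\alpha}(c^\dagger_{x\alpha}c_{x+1,\alpha}+\mathrm{h.c.})+J\sum_x\big(\mathbf S_x\cdot\mathbf S_{x+1}-\tfrac14n_xn_{x+1}\big).\tag1$$

At low density, numerical studies find a Luther-Emery (LE) phase [1] between the Tomonaga-Luttinger liquid and phase separation [2-4]. In an LE phase the spin correlation is short ranged and one number, $K_\rho$, governs the rest. The $2k_F$ density correlation has exponent $\lambda_N=K_\rho$, and the structure factor is $N(k)\simeq K_\rho|k|/\pi$ at small $k$. The pairing correlation, and the number $N_r$ of electrons on $r$ consecutive sites, obey

$$P(r)=\langle\Delta^\dagger(r)\Delta(0)\rangle\sim r^{-1/K_\rho},\qquad \operatorname{Var}N_r\simeq\frac{2K_\rho}{\pi^2}\ln r,\tag2$$

where $\Delta(x)=c_{x\uparrow}c_{x+1\downarrow}-c_{x\downarrow}c_{x+1\uparrow}$.

Hellberg and Mele introduced a long-range Jastrow factor [5] and suggested applying it to singlet pairs [3]. Chen and Lee [6], and also Kobayashi, Ohe and Iguchi [7], studied the resulting state

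$$|CSP\rangle=\prod_{i<j}d(x_i-x_j)^\nu\,P_d\Big[\sum_x\sum_{k\ge1}h^{k-1}b^\dagger_{x,x+k}\Big]^{M}|0\rangle .\tag3$$

Here $0<h<1$, $b^\dagger_{xy}=c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}-c^\dagger_{x\downarrow}c^\dagger_{y\uparrow}$, and $P_d$ removes double occupancy. There are $N=2M$ electrons on a ring of $L$ sites, and $d(x)=|\sin(\pi x/L)|/\sin(\pi/L)$. The product may run over electrons or over holes, since the two choices differ by a constant. We use the closed-shell condition $c_{x+L}=\theta c_x$ with $\theta=(-1)^{M-1}$. Both groups obtained $K_\rho=1/(2\nu)$ by finite-size scaling, with at most 150 sites.

Existing analytic results do not cover Eq. (3). The treatments of lattice Jastrow states by conformal field theory [8] and by the renormalization group [9] are not proofs. The latter also predicts that the lattice causes crystallization at commensurate density and strong coupling. Rigorous results for related logarithmic gases concern the continuum [10], the determinantal coupling [11], specially chosen discrete interactions [12], or a height model at high temperature [13].

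We now state our results. Let $\rho=N/L$. The constants $c,C,r_0$ may depend on $\nu$, $h$ and the density, but not on $L$ or $r$, and $r_0\le r\le L/2$. We write $X\asymp Y$ for $cY\le X\le CY$. Besides $\Delta$ we use the spin-singlet pair operator

$$\tilde\Delta(x)=\Delta(x)\,n_{x-1}n_x\big(\tfrac34+\mathbf S_{x-1}\cdot\mathbf S_x\big),$$

whose correlation is $\tilde P(r)$. The following hold for all $\nu>0$ and $0<h<1$.

**(A) Pairing.** Let $\rho=p/q<1$ be fixed, with $p$ odd. Then

$$\tilde P(r)\asymp r^{-2\nu},\qquad |P(r)|\le Cr^{-2\nu}.\tag4$$

There is a $\rho_0(\nu,h)>0$ such that $P(r)\asymp r^{-2\nu}$ if $\rho<\rho_0$. If instead $\rho$ tends to an irrational number as $L\to\infty$, the same statements hold with $r^{-2\nu+o(1)}$ as $r\to\infty$.

**(B) Spin.** We have

$$|\langle S^z_0S^z_r\rangle|\le\tfrac14\rho\,h^{2r-2}d(r)^{2\nu}+2^{-M}.\tag5$$

For every $\gamma>0$ the first term can be replaced by $C_\gamma e^{-\gamma r}$.

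**(C) Charge.** Let $N=n_eL+O(1)$ with $0<n_e<1$. Suppose that $\operatorname{dist}(jn_e,\mathbb Z)\ge c_\delta j^{-1-\delta}$ for all $j\ge1$ and every $\delta>0$. This is true of almost every $n_e$. Then, uniformly in $L$ as $r\to\infty$,

$$\operatorname{Var}N_r=\frac{1+o(1)}{\pi^2\nu}\ln r.\tag6$$

By Eq. (2), statements (A) and (C) give $K_\rho=1/(2\nu)$ independently. The pairing exponent $\lambda_P=2\nu$ agrees with Table I of Ref. [6]; the sentence after Eq. (11) there has $\lambda_P$ and $\lambda_N$ interchanged.

**TABLE I.** Results proved here for all $\nu>0$. The middle column refers to $\tilde P$, and also to $P$ when $\rho<\rho_0$.

| Density | Pairing exponent | $K_\rho$ from $\operatorname{Var}N_r$ |
|---|---|---|
| $p/q$, $p$ odd | $2\nu$, no logarithmic correction | not determined |
| irrational | $2\nu$ | $1/(2\nu)$ under the condition in (C) |
| $p/q$ in lowest terms, $p$ even | between $2\nu(1-q^{-2})$ and $2\nu(1+3q^{-2})$ | not determined |

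We first carry out the projection in Eq. (3) exactly, using auxiliary fermions as in Gaussian matrix product states [14]. Let $e_{\alpha\beta}$ be the antisymmetric symbol with $e_{\uparrow\downarrow}=1$. Sum over windings around the ring. Before the Jastrow factor is applied, electrons at $x_1<\dots<x_N$ with spins $\alpha_i$ then have an amplitude proportional to the Pfaffian of

$$(h^{x_j-x_i}+\theta h^{L-x_j+x_i})\,e_{\alpha_i\alpha_j},\qquad i<j.$$

Introduce two fermions $f_\uparrow,f_\downarrow$ with total number $\hat n$, and set

$$\gamma_\beta=f^\dagger_\beta+\sum_\alpha e_{\alpha\beta}f_\alpha,\qquad\gamma_\beta(x)=h^{-x\hat n}\gamma_\beta h^{x\hat n}.$$

With the Gaussian weight $(-\theta h^L)^{\hat n}$, the contraction $\langle\gamma_{\alpha_j}(x_j)\gamma_{\alpha_i}(x_i)\rangle$ equals the above entry divided by $1-\theta h^L$. By Wick's theorem the Pfaffian is proportional to

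$$\operatorname{Tr}\big[(-\theta)^{\hat n}\zeta_N^{\hat n}\gamma_{\alpha_N}\cdots\zeta_1^{\hat n}\gamma_{\alpha_1}\big],\qquad\zeta_j=h^{x_{j+1}-x_j},\quad x_{N+1}=x_1+L.$$

On the one-particle states $|\alpha\rangle=f^\dagger_\alpha|0\rangle$ direct calculation gives

$$\gamma_{\beta'}\zeta^{\hat n}\gamma_\beta|\alpha\rangle=(1-\zeta^2)\,e_{\alpha\beta}|\beta'\rangle.$$

The parity of $\hat n$ alternates from one interval to the next, so the trace has exactly two terms:

$$\prod_{k=1}^M\zeta_{2k-1}(1-\zeta_{2k}^2)e_{\alpha_{2k-1}\alpha_{2k}}-\theta\prod_{k=1}^M\zeta_{2k}(1-\zeta_{2k-1}^2)e_{\alpha_{2k}\alpha_{2k+1}}.$$

These are the two Majumdar-Ghosh singlet coverings [15] of the chain with the holes removed [16]. The factor $-\theta$ is the sign of a singlet that crosses the boundary.

It is convenient to describe a term by a labeling $\omega$ of the $L$ bonds with 0 and 1. The electrons sit where the label changes. A run of 1's is a *dimer*, whose two end electrons form a singlet, and a run of 0's is a *gap*. Let $|\omega\rangle$ be the normalized product of these singlets. Then

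$$|CSP\rangle\propto\sum_\omega A(\omega)e^{-\nu E(n)/2}|\omega\rangle,\qquad A(\omega)=\prod_{\rm dimers}h^{\rm length}\prod_{\rm gaps}(1-h^{2\,\rm length}),\tag7$$

where

$$E(n)=\sum_{x,y}n_xn_yG(x-y),\qquad G(x)=-\ln d(x),\quad G(0)=0.$$

Distinct states $|\omega\rangle$ are orthogonal, except that the two coverings of the same sites have overlap $2^{1-M}$. Changing $k$ labels changes $\ln A$ by $O(k)$.

Equation (7) reduces the problem to a classical gas. We need this gas in the presence of external charges $\tau_x$ on the sites $0,1,r,r+1$, with $\sum|\tau_x|\le20$. The number of electrons is $N-\sum\tau_x$ and must be even. Define

$$\sigma=n+\tau-\rho,\qquad w_\tau(\omega)=A(\omega)^2e^{-\nu E(\sigma)},\qquad Z(\tau)=\sum_\omega w_\tau(\omega).$$

The charge $\sigma$ is neutral, and $E(\sigma)$ differs from $E(n+\tau)$ by a constant. For $\tau=0$ the weights reproduce the distribution of electron positions in $|CSP\rangle$ up to a factor $1+O(2^{-M})$.

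Let $|x|$ denote distance on the ring, and define heights by $H_x-H_{x-1}=\sigma_x$. Summation by parts gives

$$E(\sigma)=\tfrac12\sum_{x,y}\mathcal J(x-y)(H_x-H_y)^2,\tag8$$

where $\mathcal J$ is the second difference of $G$. For $|x|\ge2$ it equals $-\ln[1-d(x)^{-2}]$. Hence $\mathcal J=O(|x|^{-2})$ and $\nabla\mathcal J=O(|x|^{-3})$.

We also use the operator

$$(Tf)(x)=\sum_{y\ne x}\frac{f(x)-f(y)}{L^2\sin^2[\pi(x-y)/L]},$$

whose eigenvalue at wave number $2\pi j/L$ is $2j(L-j)/L^2$. On neutral functions its inverse is convolution with $\Gamma(x)=\sum_{j=1}^{L-1}j^{-1}\cos j\vartheta$, where $\vartheta=2\pi x/L$. We have $\Gamma(0)=\ln L+O(1)$, and for $x\ne0$

$$-\ln|2\sin\tfrac\vartheta2|-\Gamma(x)=\int_0^\infty\operatorname{Re}\frac{e^{-L\xi}\,d\xi}{1-e^{-\xi+i\vartheta}}=O(L^{-1}+|x|^{-2}).$$

Thus $G-\Gamma$ is a constant plus a function of bounded $\ell^1$ norm. The potential $\phi=\Gamma*\sigma$ therefore satisfies

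$$T\phi=\sigma,\qquad G*\sigma=\phi+O(1),\qquad\nabla^2\phi=O(1).$$

Our first tool is a local bound on this potential. It adapts the maximum-principle and particle-moving arguments known for continuum Coulomb gases [17].

**Lemma 1.** Fix an integer $j\ge1$. In each of these gases, and for each site $z$, there is a random variable $U_z\ge0$ with $\operatorname{Prob}(U_z>\xi)\le Ce^{-4j\nu\xi}$ such that, for all $x$,

$$|\phi(x)-\phi(z)|\le C[U_z+\ln(2+|x-z|)],\qquad|H_x-H_z|\le C(1+U_z)\ln^2(2+|x-z|).\tag9$$

To prove this, measure positions from $z$. Let $\bar\phi(x)$ be the average of $\phi$ over the box $[x,x+s)$, and put

$$V(x)=(2j+1/\nu)\ln(s+|x|).$$

Since $|V(x+y)-V(x)|\le(2j+1/\nu)\ln(1+|y|/s)$, we have $TV=O(s^{-1}\ln s)$. Let $x_+$ maximize $\bar\phi-V$, let $x_-$ minimize $\bar\phi+V$, and define

$$U_z=\big[(\bar\phi-V)(x_+)-(\bar\phi+V)(x_-)\big]_+ .$$

At the extrema, $T\bar\phi(x_+)\ge TV(x_+)$ and $T\bar\phi(x_-)\le-TV(x_-)$. But $T\bar\phi$ is the box average of $\sigma$. For a large fixed $s$, the box at $x_+$ therefore holds at least $2j$ electrons and the box at $x_-$ at least $2j$ holes. Extremality and the bound on $\nabla^2\phi$ show that $\phi$ varies by $O(1)$ within each box. In particular the boxes are disjoint when $U_z>C$.

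Now move $2j$ electrons from the first box to the second, leaving the labels outside the boxes unchanged. This changes $\ln A$ by $O(1)$, and it changes $E$ by

$$-4j[\bar\phi(x_+)-\bar\phi(x_-)]+8j^2\ln d(x_+-x_-)+O(1).$$

For given $x_\pm$ the map is at most $C$-to-one. The probability of these $x_\pm$ together with $U_z>\xi$ is thus at most $Ce^{-4j\nu\xi}[(s+|x_+|)(s+|x_-|)]^{-4j}$. Summing over $x_\pm$ gives the tail bound.

By the definition of $U_z$,

$$|\bar\phi(x)-\bar\phi(y)|\le U_z+V(x)+V(y).\tag{10}$$

With $\nabla^2\phi=O(1)$ this gives the first bound in Eq. (9). For the second, sum $\sigma=T\phi$ over the interval between $z$ and $x$. Only pairs with one site inside the interval and one outside survive. Their total coefficient is $O(\ln(2+|x-z|))$, and the first bound applies to each difference of $\phi$. This proves the lemma. We take $j=1$ unless stated otherwise.

Our second tool is a move that transports charge between $0$ and $r$. Let $\tau=a(\delta_0-\delta_r)$ and $0<y<y'\le r-q$. Suppose that the block $[y',y'+q)$ holds an even number $p$ of electrons, and that its charge $\epsilon=p-\rho q$ obeys $|\epsilon|\le1$. The *move* $(y,y')$ cuts out this block, reinserts it just before $y$, and replaces $a$ by $a-\epsilon$. The labels in the block are complemented if necessary, so $\ln A$ changes by $O(q)$.

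Every site outside the block carries its height along, apart from the addition of

$$u=-\epsilon\,\mathbf 1_{[0,y)\cup[y',r)},\qquad\nabla u=\epsilon(\delta_y-\delta_0+\delta_r-\delta_{y'}).$$

We write the new energy as $E(\sigma+\nabla u)+\mathcal R$. With $R=\max(y,r-y')$,

$$E(\sigma+\nabla u)-E(\sigma)=2\epsilon[\phi(y)-\phi(0)+\phi(r)-\phi(y')]+O\big(|\epsilon|+\epsilon^2\ln(2+R)\big).\tag{11}$$

**Lemma 2.** Let $\kappa=1/100$ and $\Lambda\ge1$. If $|H_x-H_z|\le\Lambda(1+|x-z|)^\kappa$ for all $x$ and for $z=y,y'$, then $|\mathcal R|\le C\Lambda^2q^{1+2\kappa}$.

Indeed, two kinds of terms in Eq. (8) contribute to $\mathcal R$. Those containing a block site, before or after the move, add up to at most

$$Cq\sum_{k\ge1}k^{-2}\Lambda^2(q+k)^{2\kappa}.$$

The others are pairs whose distance changes, by at most $q$, because they straddle a cut. At most $Ck$ such pairs have $k$ as the smaller of their old and new distances. They contribute at most

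$$C\sum_{k\ge1}k\cdot qk^{-3}\Lambda^2(q+k)^{2\kappa}.$$

Both sums obey the stated bound.

We can now compare partition functions. Choose a constant $\xi$ such that $U_0,U_r\le\xi$ with probability at least $1/2$. On this event, by Eq. (9), sufficiently long fixed windows around $0$ and $r$ each contain at least 20 electrons and 20 holes. Any change of $\sigma$ within these windows that is neutral in each of them costs $O(1)$. Such changes can be made by maps that are at most $C$-to-one. This has two consequences:

(i) $Z(\tau)\asymp Z(\tau')$ whenever $\tau-\tau'$ has an even total charge in each window.

(ii) Any prescribed labels on the bonds within distance 3 of $0$ and $r$ have probability at least $c$.

Put $\ell=\ln d(r)=\ln r+O(1)$ and

$$g(a)=\ln\frac{Z(a\delta_0-a\delta_r)}{Z(0)}=\ln\langle e^{-2\nu a\Phi}\rangle-2\nu a^2\ell,\qquad\Phi=\sum_xn_x[G(x)-G(x-r)].\tag{12}$$

The function $g$ is even by reflection, and $g+2\nu a^2\ell$ is convex.

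On the event above, apply the move that takes the last hole before $r$ to site 1. It has $q=1$ and $\epsilon=-\rho$, and it costs $O(1)$ by Eq. (11) and Lemma 2. Hence $g(a+\rho)\ge g(a)-C$, and evenness gives the reverse inequality. Together with (i), we obtain for $|a|\le5$

$$g(a+\rho)=g(a)+O(1),\qquad g(a+2)=g(a)+O(1).\tag{13}$$

It follows that $|g|\le CQ$ on the set

$$\mathcal A_Q=\{2k-j\rho:\ k\in\mathbb Z,\ 0\le j\le Q\}\cap[-3,3].$$

Suppose that $\mathcal A_Q$ meets every subinterval of $[-3,3]$ of length $\delta\le1/3$. For $|a|\le2$ consider the convex function $b\mapsto g(b)+2\nu\ell(b-a)^2$. Interpolation between points of $\mathcal A_Q$ on the two sides of $a$ bounds $g(a)$ from above. Extrapolation from points in $[a,a+\delta]$ and $[a+2\delta,a+3\delta]$ bounds it from below. The result is

$$|g(a)|\le C(Q+\delta^2\ell),\qquad|a|\le2.\tag{14}$$

We turn to the pairing correlation. If the sites $0,1$ are occupied in $\omega$, let $\bar\omega$ be obtained by flipping the bond between them. The singlet algebra gives

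$$-\Delta(0)|\omega\rangle=\begin{cases}\sqrt2\,|\bar\omega\rangle&\text{if this bond is a dimer of }\omega,\\-|\bar\omega\rangle/\sqrt2&\text{if it is a gap.}\end{cases}$$

The extra factor in $\tilde\Delta(0)$ projects the sites $-1,0$ onto a triplet. It annihilates the second case. It multiplies the first by $3/4$ when site $-1$ is occupied, and by zero otherwise.

Up to an error $O(2^{-M})$, both correlations are thus sums over configurations $\bar\omega$ with $0,1,r,r+1$ empty. Let $\tau_*=\frac12(\delta_0+\delta_1+\delta_r+\delta_{r+1})$. The product of the two Jastrow factors belonging to $\bar\omega$ is

$$\exp[-\nu E(\bar n+\tau_*)+\nu E(\tau_*)],\qquad E(\tau_*)=-2\ell+O(1).$$

Each nonzero term therefore has modulus $\asymp r^{-2\nu}w_{\tau_*}(\bar\omega)/Z(0)$, with constants that depend only on $\nu$ and $h$. The terms of $\tilde P$ are positive, and they are subject only to a local constraint. By (i) and (ii),

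$$\tilde P(r)\asymp r^{-2\nu}e^{g(1)},\qquad|P(r)|\le Cr^{-2\nu}e^{g(1)}.\tag{15}$$

The error $O(2^{-M})$ is negligible because $g(1)\ge-2\nu\ell$ by Jensen's inequality.

If $\rho=p/q$ with $p$ odd, then $1\in\mathcal A_q$ and $g(1)=O(1)$. This proves Eq. (4). If $\rho$ tends to an irrational number, $\delta$ in Eq. (14) can be made arbitrarily small with $Q$ fixed, so $g(1)=o(\ell)$.

If $p$ is even, $g$ is bounded at $1\pm1/q$ and at $1+3/q$. The same convexity argument gives $-6\nu\ell/q^2-C\le g(1)\le2\nu\ell/q^2+C$, which is the last row of Table I.

To complete (A) we must show that the terms of $P$ do not cancel at low density. A term is negative only if a dimer of $\bar\omega$ covers the bond $(0,1)$ or the bond $(r,r+1)$. We show that this has probability $O(\rho\ln\rho^{-1})$ in the gas with charges $\tau_*$ and these four sites empty. Call the partition function of this gas $Z_*$. In this argument the constants do not depend on $\rho$.

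Let $\omega^\circ$ have one dimer fewer, with the four sites still empty. Put

$$v=n^\circ+\tau_*,\qquad\psi(y)=(\Gamma*v)(y)+(\Gamma*v)(y+1),\qquad F=e^{-2\nu\psi}.$$

Call $y$ *blocked* if $v_y+v_{y+1}>0$. If $y$ is not blocked, flipping the bond $(y,y+1)$ produces a configuration of weight $\asymp w^\circ F(y)$. Here $w^\circ$ is $A(\omega^\circ)^2e^{-\nu E(v)}$ times a fixed normalization. Since $T\psi\ge\frac12\mathbf 1_{\rm blocked}-2\rho$, convexity of the exponential gives

$$TF\le-2\nu F\,T\psi\le(4\nu\rho-\nu\mathbf 1_{\rm blocked})F.$$

For any site $z$, the resolvent $\mu=\rho(T+\rho)^{-1}\delta_z$ is a probability distribution. It satisfies

$$\sum\mu\,Tf=\rho\Big[f(z)-\sum\mu f\Big]$$

for every $f$. The eigenvalues of $T$ give $\mu_{\max}\le C\rho\ln\rho^{-1}$.

Taking $f=F$ shows that the blocked sites contribute a fraction at most $(4+1/\nu)\rho$ of $\sum\mu F$. For small $\rho$ this is below $1/2$. Taking $f=\psi$ and using Jensen's inequality, we then find

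$$F(z)\le2e^{4\nu}\exp\Big(-\frac{2\nu}\rho\sum\mu n^\circ\Big)\sum_{y\ \rm not\ blocked}\mu_yF(y).$$

Multiply by $w^\circ$, sum over $\omega^\circ$, and regroup by the configuration $\bar\omega$ obtained after the flip. Write $X=\sum\mu\bar n$. Each $w_{\tau_*}(\bar\omega)$ acquires a coefficient at most $CXe^{-2\nu(X-2\mu_{\max})_+/\rho}\le C(\mu_{\max}+\rho)$. Hence, for every $z$,

$$\sum_{\omega^\circ}w^\circ F(z)\le C\rho\ln\rho^{-1}\,Z_*.\tag{16}$$

Now consider a dimer from $z$ to $z+k$. Since $-\ln\sin$ is convex, the potential $\varphi=G*n^\circ$ of the other electrons is convex along the dimer:

$$\varphi(z+1)+\varphi(z+k-1)\le\varphi(z)+\varphi(z+k).\tag{17}$$

The potential of $\tau_*$ changes by $O(1)$ per step. The weight of the configuration is therefore at most

$$Ch^{2k}k^{2\nu}w^\circ\,[F(z)+F(z+k-1)].$$

A given bond is covered for $k$ values of $z$. Summing over $k$ and using Eq. (16) proves the claim. For $\rho<\rho_0$ the negative terms thus make up at most a quarter of the sum of moduli, so $P(r)\asymp\tilde P(r)$. This completes the proof of (A).

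The spin correlation is simpler. By Eq. (7), $\langle S^z_0S^z_r\rangle$ is $-1/4$ times the probability that $0$ and $r$ are the ends of one dimer. The normalization only reduces this value, and the cross terms between coverings contribute at most $2^{-M}$.

Contract a dimer of length $k$ to its first bond or to its last bond. The gap factors in $A$ can only increase. By Eq. (17), the original weight is at most $h^{2k-2}d(k)^{2\nu}$ times the geometric mean of the two new weights. A given bond is a dimer with probability at most $\rho/2$. Adding the cases $k=r$ and $k=L-r$ gives Eq. (5).

Such a dimer also leaves $r-1$ consecutive sites empty. Center at a site $z$ in the middle of them a tent function $f$ of unit slope and height $\lfloor r/4\rfloor$. Then $\sum f\,T\bar\phi=-\rho\lfloor r/4\rfloor^2$.

The second difference of $f$ at step $k$ has $\ell^1$ norm $O(\min(k^2,r^2))$, so $\sum|Tf|=O(r)$. Moreover $Tf=O(r^2/|x-z|^2)$ for $|x-z|>r$. Both constants are absolute. Moving $T$ onto $f$ and using Eq. (10) gives

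$$U_z\ge c\rho r-C_j\ln r,$$

with $c$ independent of $j$. Since $j$ in Lemma 1 is arbitrary, (B) follows.

It remains to treat the charge fluctuations. Under the condition in (C), successive continued-fraction denominators of $n_e/2$ satisfy $q_{k+1}\le q_k^{1+o(1)}$. Hence $\mathcal A_Q$ has mesh $Q^{-1+o(1)}$ for $Q\le\ell$. Replacing $n_e$ by $\rho$ shifts its points by only $O(\ell/L)$. With $Q=\ell^{1/3}$, Eq. (14) gives

$$|g(a)|\le\ell^{0.34},\qquad|a|\le2.\tag{18}$$

We need the stronger statement that $g(a)\to0$ for $a$ of order $\ell^{-1/2}$. Fix a real $\lambda\ne0$. Choose an even $p$ and $q\le\ell^{0.51}$ such that $\epsilon=p-\rho q$ satisfies $\epsilon\sqrt\ell\to\lambda$. Set $m=\lceil\ell^{0.35}\rceil$. We shall prove that, for $|a|\le1$,

$$m[g(a-\epsilon)-g(a)]\le g(a-m\epsilon)-g(a)+o(m).\tag{19}$$

The idea is that $m$ well separated moves multiply their weights, so that Jensen's inequality compares one move with $m$ moves.

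Let $R=\lceil\exp\ell^{0.6}\rceil$, $I=[R,2R)$ and $I'=(r-2R,r-R]$. Let $D(\omega)\subset I$ and $D'(\omega)\subset I'$ be the sets of starting sites of $q$-site blocks with exactly $p$ electrons. Call $\omega$ *regular* if

$$|H_x-H_z|\le\ell^3(1+|x-z|)^\kappa$$

for all $x$ and all $z$ within $3R$ of $0$ or $r$.

In a regular configuration, every stretch of $\ell^5$ sites in $I$ or $I'$ contains an electron and the start of such a block. To see the latter, note that the count in a sliding block changes by at most one per step. If it never equaled $p$, then $\lceil\ell^4\rceil$ consecutive disjoint blocks would carry a total charge of modulus at least $\ell^4/2$. This contradicts regularity. Hence $|D|\ge R\ell^{-6}$.

For $y\in I$ and $y'\in D'(\omega)$, let $W_{yy'}$ be the ratio of the weights after and before the move. For regular $\omega$ define

$$Y(\omega)=\frac1{R|D(\omega)|}\sum_{y,y'}W_{yy'}\,\mathbf 1[\ln W_{yy'}\le\ell^{0.53}],$$

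and put $Y=0$ otherwise. We claim that, in the gas with charge $a$,

$$\langle Y\rangle\ge(1-o(1))\,e^{g(a-\epsilon)-g(a)}.\tag{20}$$

To see this, draw $\tilde\omega$ from the gas with charge $a-\epsilon$. Draw $y$ uniformly from $D(\tilde\omega)$ and $y'$ uniformly from $I'$, and undo the move.

By Lemma 1, $U_0,U_r\le\ell^{0.001}$ with probability $1-o(1)$. Then $\tilde\omega$ is regular. So is $\omega$, because a move changes each height by $O(q)$. The variables $U$ at the two cuts are also below $\ell^{0.001}$ with probability $1-o(1)$, since restricting $y$ to $D$ multiplies the exponential tail by at most $\ell^6$.

Equation (11) and Lemma 2, applied to the mirror image of the move, now give $|\ln W_{yy'}|\le\ell^{0.53}$. Moves and their inverses are in one-to-one correspondence, and $|D|$ changes by $O(q)$ in a move. This proves Eq. (20).

Next take $m$ of the moves counted in $Y(\omega)$, with the $y_i$ at mutual distance at least $\sqrt R$, and likewise the $y'_i$. Perform them together, which takes $a$ to $a-m\epsilon$. The changes in $\ln A$ add exactly, because electrons separate the cuts. The new energy is $E(\sigma+\sum_i\nabla u_i)+\mathcal R_{\rm all}$. The first term is additive in the moves up to cross terms of total size $O(m^2\epsilon^2\ln R)=o(m)$.

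For the remainder, split $\mathcal J$ into a near and a far part by a cutoff that varies linearly between the distances $R^{1/4}$ and $2R^{1/4}$. The near part of $\mathcal R_{\rm all}$ is exactly additive, since around the cuts of one move all the other $u_i$ are constant.

The far part is bounded by the two sums in the proof of Lemma 2. They now start at $k\ge R^{1/4}/2$, with $2m$ cuts, displacement at most $mq$, and $\Lambda=O(\ell^3)$. The far part is thus $O(\ell^CR^{-1/8})$, both for the combined move and for each single move. Consequently the weight ratio of the combined move is $e^{o(m)}\prod_iW_{y_iy'_i}$.

Given any $m-1$ moves, those that violate the separation condition contribute at most

$$Cm\ell^6e^{\ell^{0.53}}R^{-1/2}\le R^{-1/3}$$

to $Y$. The sum of $(R|D|)^{-m}\prod_iW_{y_iy'_i}$ over separated ordered $m$-tuples is therefore at least $(Y-R^{-1/3})_+^m$.

Conversely, the final configuration, together with the final positions of the $m$ blocks and of the $m$ places they left, determines $\omega$ and the moves. There are at most $[(|D|+Cmq)(R+Cmq)]^m=(1+o(1))(R|D|)^m$ such choices. It follows that

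$$e^{g(a-m\epsilon)-g(a)}\ge e^{-o(m)}\big\langle(Y-R^{-1/3})_+^m\big\rangle\ge e^{-o(m)}\big(\langle Y\rangle-R^{-1/3}\big)^m .$$

By Eqs. (18) and (20), $\langle Y\rangle\gg R^{-1/3}$. This proves Eq. (19).

Apply Eq. (19) at $a=0$ and at $a=\epsilon$. By Eq. (18) its right side is $o(m)$, so $g(-\epsilon)\le o(1)$ and $g(\epsilon)\ge-o(1)$. Since $g$ is even, $g(\epsilon)\to0$.

Equation (12) and convexity now give $\langle e^{-2\nu\lambda\Phi/\sqrt\ell}\rangle\to e^{2\nu\lambda^2}$ for every real $\lambda$. Thus $\Phi/\sqrt\ell$ converges to a Gaussian together with all its moments, and $\langle\Phi^2\rangle=(1+o(1))\ell/\nu$.

Finally, translation invariance gives, with sums over $0<k<2\pi$,

$$\langle\Phi^2\rangle=\frac4L\sum_kN(k)\hat G(k)^2\sin^2\frac{kr}2,\qquad\operatorname{Var}N_r=\frac1L\sum_kN(k)\frac{\sin^2(kr/2)}{\sin^2(k/2)}.$$

The comparison of $G$ with $\Gamma$ shows that $\hat G(k)=\pi/[2\sin(k/2)]+O(1)$. Also $L^{-1}\sum_kN(k)\le1$. By the triangle inequality,

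$$\langle\Phi^2\rangle^{1/2}=\pi(\operatorname{Var}N_r)^{1/2}+O(1),$$

which proves (C).

In conclusion, the correlated singlet-pair state is exactly a superposition of non-overlapping singlets. At almost every density its pairing and its charge fluctuations both give $K_\rho=1/(2\nu)$, for all $\nu>0$ and independently of $h$. Its spin correlation length is zero, so the decay is faster than the exponential one reported in Refs. [6,7].

Several questions remain open. We have not proved the $2k_F$ exponent $\lambda_N$, nor Eq. (6) at rational density, where Ref. [9] suggests that it fails for large $\nu$. We have not computed $\rho_0$, so at the density $1/6$ of Ref. [6] the lower bound is established only for $\tilde P$. All our statements concern the trial state and not the exact ground state of Eq. (1).

---

[1] A. Luther and V. J. Emery, Phys. Rev. Lett. **33**, 589 (1974).

[2] Y. C. Chen and T. K. Lee, Phys. Rev. B **47**, 11548 (1993).

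[3] C. S. Hellberg and E. J. Mele, Phys. Rev. B **48**, 646 (1993).

[4] A. Moreno, A. Muramatsu and S. R. Manmana, Phys. Rev. B **83**, 205113 (2011).

[5] C. S. Hellberg and E. J. Mele, Phys. Rev. Lett. **67**, 2080 (1991).

[6] Y. C. Chen and T. K. Lee, Phys. Rev. B **54**, 9062 (1996); cond-mat/9604191.

[7] K. Kobayashi, C. Ohe and K. Iguchi, Phys. Rev. B **54**, 13129 (1996).

[8] N. Kawakami and P. Horsch, Phys. Rev. Lett. **68**, 3110 (1992).

[9] O. Narayan and B. S. Shastry, cond-mat/9812067. The relation between lattice logarithmic gases and inverse-square height models is also used there.

[10] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205. For the older idea of trading external charges for particles in the continuum, see P. J. Forrester and N. E. Frankel, math-ph/0401011.

[11] C. Webb, arXiv:1509.03446.

[12] A. Borodin, V. Gorin and A. Guionnet, arXiv:1505.03760.

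[13] C. Garban, *Invisibility of the integers for the discrete Gaussian chain via a Caffarelli-Silvestre extension of the discrete fractional Laplacian* (2024).

[14] C. V. Kraus, N. Schuch, F. Verstraete and J. I. Cirac, Phys. Rev. A **81**, 052338 (2010).

[15] C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).

[16] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[17] E. Thoma, arXiv:2210.05902 and arXiv:2501.02733. The maximum-principle idea goes back to an unpublished argument of E. H. Lieb. The averaging step leading to Eq. (16) is a lattice analogue of Thoma's isotropic averaging.
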